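\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{dfn}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{G_{d,n}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\bv}{\mathbf v}
\newcommand{\bk}{\mathbf k}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\oS}{\overline S}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}
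\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\iit}{\int_{t_1}^{t_2}\!\!\int}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1:}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mdiv}{div}

\title[Limits of approximate mean curvature flows]{Limits of approximate mean curvature flows of a general varifold:\\ a sharp Brakke inequality, and the role of rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Varifolds; approximate mean curvature flow; Brakke flow; level set flow; rectifiability.}

\begin{document}

\begin{abstract}
Buet, Leonardi, Masnou and Sagueni associated with every compactly supported $d$-varifold in $\R^n$ a family of approximate mean curvature flows. They proved that its limits are spacetime Brakke flows, provided that almost all their time slices are rectifiable. We determine what remains true without this assumption. Every limit satisfies Brakke's inequality up to an explicit term, equal to one quarter of a weighted variance of the tangent planes. For all $1\le d<n$, we construct an initial varifold with bounded mean curvature whose approximate flows converge, without extraction, to a limit that is not a spacetime Brakke flow and that attains the constant $1/4$. We then show that the rectifiability assumption holds automatically, through singularities, for nonfattening hypersurfaces and for networks of curves in any codimension. For mean convex hypersurfaces, the whole family converges to the level set flow with multiplicity one.
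\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\cM_t)_t$ be a smooth family of closed $d$-dimensional submanifolds of $\R^n$. It is a mean curvature flow if its normal velocity is the mean curvature vector $H$. In this case, for every test function $\phi$,
\begin{equation}\label{eq:smooth}
\frac{d}{dt}\int_{\cM_t}\phi\,d\cH^d=\int_{\cM_t}\Big[-\phi|H|^2+(T_x\cM_t)^\perp(\nabla\phi)\cdot H+\partial_t\phi\Big]\,d\cH^d .
\end{equation}
Singularities form in finite time. Three ways of continuing the flow past them are relevant here:
\begin{itemize}
\item Brakke flows \cite{brakke,ilmanen,kt}, which are families of rectifiable varifolds satisfying \eqref{eq:smooth} as an inequality; see \cite{lw} for their description as spacetime measures;
\item level set flows, for hypersurfaces \cite{cgg,es1} and in higher codimension \cite{as96};
\item relaxed measure-theoretic solutions, for which rectifiability is not required \cite{as97,hl}.
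\end{itemize}

In \cite{blms}, Buet, Leonardi, Masnou and Sagueni start from an arbitrary compactly supported varifold $V_0$. They move it by the approximate mean curvature $h_\e$ of Brakke and Kim \& Tonegawa, with no desingularization step, and obtain a flow $(V_\e(t))_{t\in[0,1]}$. Their main theorem \cite[Theorem 5.6]{blms} states that, along a sequence $\e_j\to0$, the measures $dt\otimes V_{\e_j}(t)$ converge to a measure $\lambda=dt\otimes V(t)$ with mean curvature $h\in L^2$. It also states that $\lambda$ is a \emph{spacetime Brakke flow} if $V(t)$ is rectifiable for a.e.\ $t$.

This assumption bears on the unknown limit, and it is not verified in \cite{blms} for any class of data. It is used to pass to the limit in the product $S^\perp(\nabla\phi)\cdot h_\e$, where both the plane $S$ and the velocity $h_\e$ converge only weakly. Since the definition of a spacetime Brakke flow does not involve rectifiability, one would like to remove the assumption altogether. We show that this is impossible, and we find the inequality that holds instead.

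Let $\mu_t=\|V(t)\|$, and let $\oS(t,x)$ be the mean of the planes, seen as projection matrices, that $V(t)$ carries at $x$. We prove in Theorem~\ref{thm:ineq} that \emph{every} limit satisfies
\begin{equation}\label{eq:intro}
\big[\mu_t(\phi)\big]_{t_1}^{t_2}\le\iit\Big[-\phi|h|^2+S^\perp\nabla\phi\cdot h+\partial_t\phi\Big]\,d\lambda+\frac14\iit\frac{|(S-\oS)\nabla\phi|^2}{\phi}\,d\lambda
\end{equation}
for all nonnegative test functions $\phi$. The last term vanishes on the rectifiable part of $V(t)$, so that \eqref{eq:intro} contains the Brakke inequality of \cite{blms}.

Inequality \eqref{eq:intro} is optimal for every $1\le d<n$. In Theorem~\ref{thm:example} we give an explicit $V_0$, with bounded generalized mean curvature, for which the whole family $V_\e$ converges. For a suitable $\phi$, the limit satisfies \eqref{eq:intro} with equality and with a positive last term. Thus no sequence $\e_j\to0$ produces a spacetime Brakke flow from this datum, and $1/4$ cannot be replaced by a smaller constant.

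Nevertheless, \eqref{eq:intro} is strong enough to confine the limit to the level set flow, and this makes it possible to \emph{prove} rectifiability for geometric data. By Theorem~\ref{thm:rect}, the conclusion of \cite{blms} holds with no assumption on the limit for every closed hypersurface that does not fatten, hence for generic hypersurfaces. A separate argument gives the same conclusion for networks of curves in $\R^n$. For mean convex hypersurfaces, Theorem~\ref{thm:meanconvex} identifies the limit past all singularities.

The closest earlier work is that of Sagueni \cite{sagueni}. It proves nontriviality of the limit for boundaries of open partitions, and an avoidance principle for spacetime Brakke flows of codimension one. It deduces that the support coincides with the classical flow as long as the latter exists. The convergence theorem is recalled there without the rectifiability assumption; Theorem~\ref{thm:example} shows that it does not hold in that generality. Our barrier argument follows Brakke \cite{brakke}, Ilmanen \cite{ilmanen} and Ambrosio \& Soner \cite{as96}, the new point being that \eqref{eq:intro} suffices for it. The use of enclosed volumes in Theorem~\ref{thm:meanconvex} is in the spirit of \cite{kt,sagueni}.

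One question is left open. We do not know whether the limit is rectifiable for \emph{every} smooth initial submanifold, for instance for a hypersurface that fattens. Integrality is obtained only in the mean convex case.

\smallskip
The paper is organized as follows:
\begin{enumerate}[nosep]
\item Section~\ref{sec:prelim} recalls the construction of \cite{blms} and the estimates that we use.
\item Section~\ref{sec:ineq} proves \eqref{eq:intro} and draws two consequences.
\item Section~\ref{sec:example} constructs a limit that is not a spacetime Brakke flow.
\item Section~\ref{sec:rect} treats nonfattening hypersurfaces, networks and mean convex hypersurfaces.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Let $n\ge2$ and $1\le d\le n$. For varifolds we refer to \cite{allard,simon}.
\begin{itemize}
\item A plane $S\in\G$ is identified with the orthogonal projection onto it. We write $S^\perp=I_n-S$ and $S:A=\operatorname{tr}(SA)$.
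\item For a $d$-varifold $V$, $\|V\|$ is its mass measure, $\delta V(X)=\int S:DX\,dV$ its first variation, and $f_\#V$ its push-forward by a $C^1$ diffeomorphism $f$.
\item $\bv(\cM,\theta)$ is the rectifiable varifold carried by $\cM$ with multiplicity $\theta$, and $\Theta^{*d}(\mu,x)$ is the upper $d$-density of a measure $\mu$ at $x$.
\item $V_0$ is a compactly supported $d$-varifold, and $M=\|V_0\|(\R^n)$.
\item We write $[\mu_t(\phi)]_{t_1}^{t_2}=\mu_{t_2}(\phi(t_2,\cdot))-\mu_{t_1}(\phi(t_1,\cdot))$. The symbol $\iit\,\cdot\,d\lambda$ denotes integration over $[t_1,t_2]\times\R^n\times\G$.
\end{itemize}

\subsection{Approximate mean curvature flows}
For $\e\in(0,1)$, the kernel of \cite{kt,blms} is
\[
\Phi_\e(x)=c(\e)\,\omega(x)\,(2\pi\e^2)^{-n/2}\exp\big(-|x|^2/(2\e^2)\big).
\]
Here $0\le\omega\le1$ is a fixed radial cut-off, equal to $1$ on $B_{1/2}$ and to $0$ outside $B_1$. The constant $c(\e)\in[1,c(n)]$ is such that $\int\Phi_\e=1$. For a varifold $W$ of finite mass, set
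\[
\varrho_\e=\Phi_\e*\|W\|+\e,\qquad \tilde h_\e=-\frac{\Phi_\e*\delta W}{\varrho_\e},\qquad h_\e(\cdot,W)=\Phi_\e*\tilde h_\e,\qquad \cD_\e(W)=\int_{\R^n}|\tilde h_\e|^2\varrho_\e\,dx .
\]
By Jensen's inequality, $\int|h_\e|^2\,d\|W\|\le\cD_\e(W)$.

The \emph{approximate mean curvature flow} $(V_\e(t))_{t\in[0,1]}$ of $V_0$ is the limit of iterated push-forwards by the maps ${\rm id}+\Delta t\,h_\e$, as the time step tends to $0$ \cite[Theorem 4.1]{blms}. By \cite[Proposition 4.6 and Remark 4.7]{blms}, for every nonnegative $\psi\in C^1([0,1]\times\R^n)$,
\begin{equation}\label{eq:epsbrakke}
\big[\|V_\e(t)\|(\psi)\big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\delta V_\e(t)(\psi h_\e)+\int\big(S^\perp\nabla\psi\cdot h_\e+\partial_t\psi\big)\,dV_\e(t)\Big)dt,
\end{equation}
where $h_\e=h_\e(\cdot,V_\e(t))$, and
\begin{equation}\label{eq:dissip}
\|V_\e(t)\|(\R^n)\le M,\qquad \int_0^1\!\!\int|h_\e|^2\,d\|V_\e(t)\|\,dt\le\int_0^1\cD_\e(V_\e(t))\,dt\le M .
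\end{equation}

The next estimates are due to Brakke and to Kim \& Tonegawa \cite[Propositions 5.4 and 5.5]{kt}. They are stated in all codimensions in \cite[Proposition 5.8]{blms}, and \eqref{eq:kt1} is the sum of the first two inequalities there.

\begin{prop}\label{prop:kt}
Let $\|W\|(\R^n)\le M$ and $m\ge1$. Let $\psi$ and $X$ be a function and a vector field of class $C^2$ with
\[
0\le\psi\le1,\qquad |\nabla\psi|,\ \|\nabla^2\psi\|\le m\psi,\qquad |X|,\ \|DX\|,\ \|D^2X\|,\ \|X\|_{L^2}\le m .
\]
If $\e\le\e_*(n,M,m)$, then
\begin{gather}
\delta W(\psi h_\e)\le-\int\psi|h_\e|^2\,d\|W\|+2\e^{1/4}\big(1+\cD_\e(W)\big),\label{eq:kt1}\\
\Big|\int h_\e\cdot X\,d\|W\|+\delta W(X)\Big|\le\e^{1/4}\big(1+\cD_\e(W)^{1/2}\big).\label{eq:kt2}
\end{gather}
\end{prop}

We also need the Lagrangian form of the approximate flow.

\begin{lemma}\label{lem:lagr}
Let $\Psi^\e_t$ be the flow of the vector field $b(t)=h_\e(\cdot,V_\e(t))$, with $\Psi^\e_0={\rm id}$. Then $\Psi_t^\e$ is a $C^1$ diffeomorphism of $\R^n$ and $V_\e(t)=(\Psi^\e_t)_\#V_0$.
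\end{lemma}

\begin{proof}
The time-discrete flow associated with a subdivision $\cT=\{t_i\}$ is $V_{\e,\cT}(t)=(\Psi_t^\cT)_\#V_0$. Here $\Psi^\cT$ is the explicit Euler scheme built on the fields $b^\cT(t)=h_\e(\cdot,V_{\e,\cT}(t_i))$, $t_i\le t<t_{i+1}$. For fixed $\e$, these fields are bounded in $C^2$ \cite[Proposition 3.3]{blms}. For every $t$, they converge to $b(t)$ in $C^1$ as the step tends to $0$ \cite[Lemma 3.9 and Proposition 4.2]{blms}. Gronwall's lemma, applied to $\Psi^\cT-\Psi^\e$ and then to its differential, gives $\Psi^\cT_t-\Psi_t^\e\to0$ in $C^1$. We can therefore pass to the limit in the push-forward.
\end{proof}

\subsection{Limit flows and spacetime Brakke flows}

\begin{dfn}[Limit flow]
A measure $\lambda=dt\otimes V(t)$ is a limit flow of $V_0$ if there is a sequence $\e_j\to0$ such that
\[
\lambda_j:=dt\otimes V_{\e_j}(t)\wto\lambda\qquad\text{and}\qquad \mu^j_t:=\|V_{\e_j}(t)\|\wto\mu_t:=\|V(t)\|\quad\text{for all }t\in[0,1].
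\]
\end{dfn}

By \cite[Propositions 5.9--5.11]{blms} and their proofs, every sequence tending to $0$ has a subsequence that produces a limit flow. Moreover, a limit flow has a spacetime mean curvature $h\in L^2(\|\lambda\|)$, where $\|\lambda\|=dt\otimes\mu_t$. This means that $\int S:DX\,d\lambda=-\int h\cdot X\,d\|\lambda\|$ for all $X\in C^1_c([0,1]\times\R^n,\R^n)$. Testing with products $g(t)X(x)$, with $X$ in a countable dense set, we get
\begin{equation}\label{eq:slice}
\delta V(t)=-h(t,\cdot)\,\mu_t\qquad\text{for a.e. }t .
\end{equation}

We disintegrate $\lambda=\|\lambda\|\otimes\nu^{(t,x)}$ and set $\oS(t,x)=\int S\,d\nu^{(t,x)}(S)$. For $\phi\ge0$ and $t_1\le t_2$, define
\[
\cB_{t_1}^{t_2}(\phi)=\iit\Big[-\phi|h|^2+S^\perp\nabla\phi\cdot h+\partial_t\phi\Big]d\lambda,\qquad
\cV_{t_1}^{t_2}(\phi)=\iit\frac{|(S-\oS)\nabla\phi|^2}{\phi}\,d\lambda .
\]
Quotients by $\phi$ are set to $0$ where $\phi=0$. For $\phi\in C^2_c$ they are bounded, since $|\nabla\phi|^2\le2\|\nabla^2\phi\|_\infty\,\phi$.

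According to \cite[Definition 5.3]{blms}, a limit flow is a \emph{spacetime Brakke flow} if and only if
\begin{equation}\label{eq:stbf}
\big[\mu_t(\phi)\big]_{t_1}^{t_2}\le\cB_{t_1}^{t_2}(\phi)\qquad\text{for all }\phi\in C^1_c([0,1]\times\R^n,\R_+)\text{ and }0\le t_1\le t_2\le1 .
\end{equation}
By density, it is enough to consider $\phi$ of class $C^2$.

\section{A Brakke inequality for general limit flows}\label{sec:ineq}

In this section we prove \eqref{eq:intro}. We do not try to identify the limit of $S^\perp h_\e$. Instead, we use the dissipation to bound the troublesome product by an expression in which $S$ and $h_\e$ are decoupled.

\begin{theo}[Brakke inequality with a variance term]\label{thm:ineq}
Let $\lambda$ be a limit flow of any compactly supported $d$-varifold. For all $\phi\in C^2_c([0,1]\times\R^n,\R_+)$ and $0\le t_1\le t_2\le1$,
\begin{equation}\label{eq:main}
\big[\mu_t(\phi)\big]_{t_1}^{t_2}\le\cB_{t_1}^{t_2}(\phi)+\tfrac14\,\cV_{t_1}^{t_2}(\phi).
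\end{equation}
\end{theo}

\begin{proof}
Write $h_j(t,\cdot)=h_{\e_j}(\cdot,V_{\e_j}(t))$. All masses are at most $M$, so the convergence $\lambda_j\wto\lambda$ persists after restriction to $[t_1,t_2]$.

\step1 We show that, for every $X\in C_c([0,1]\times\R^n,\R^n)$,
\begin{equation}\label{eq:weakh}
\iit X\cdot h_j\,d\lambda_j\longrightarrow\iit X\cdot h\,d\lambda .
\end{equation}
If $X$ is of class $C^2$, then by \eqref{eq:kt2} and \eqref{eq:dissip} the left-hand side equals $-\iit S:DX\,d\lambda_j+o(1)$, and \eqref{eq:weakh} follows from \eqref{eq:slice}. The general case follows by uniform approximation, since $\int|h_j|\,d\lambda_j\le M$.

\step2 We decouple $S$ and $h_j$. By homogeneity we may assume $\phi\le1/2$. Fix $\eta\in(0,1/2)$ and let $\psi=\phi+\eta$. The functions $\psi(t,\cdot)$ satisfy the assumptions of Proposition~\ref{prop:kt} with $m$ independent of $t$. Hence \eqref{eq:epsbrakke}, \eqref{eq:dissip} and \eqref{eq:kt1} give
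\[
\big[\mu^j_t(\phi)\big]_{t_1}^{t_2}\le\eta M+o(1)+\iit\Big[\partial_t\phi+\nabla\phi\cdot h_j-\psi|h_j|^2-S\nabla\phi\cdot h_j\Big]d\lambda_j .
\]
Let $Y\in C_c([0,1]\times\R^n,\R^n)$. Expanding $\psi\,\big|h_j+\frac{S\nabla\phi}{2\psi}-Y\big|^2\ge0$, we find
\[
-\psi|h_j|^2-S\nabla\phi\cdot h_j\le\frac{|S\nabla\phi|^2}{4\psi}+\psi|Y|^2-Y\cdot\big(2\psi h_j+S\nabla\phi\big).
\]
Each term on the right is either a continuous compactly supported function of $(t,x,S)$, or of the form considered in Step 1. Letting $j\to\infty$, we obtain
\[
\big[\mu_t(\phi)\big]_{t_1}^{t_2}\le\eta M+\iit\Big[\partial_t\phi+\nabla\phi\cdot h+\frac{|S\nabla\phi|^2}{4\psi}+\psi|Y|^2-Y\cdot\big(2\psi h+\oS\nabla\phi\big)\Big]d\lambda .
\]

\step3 We optimize in $Y$. By density, the last inequality holds for all $Y\in L^2(\|\lambda\|)$. For $Y=h+\oS\nabla\phi/(2\psi)$, the last two terms of the integrand add up to
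\[
-\psi|h|^2-\oS\nabla\phi\cdot h-\frac{|\oS\nabla\phi|^2}{4\psi}.
\]
Moreover,
\begin{equation}\label{eq:variance}
\int|S\nabla\phi|^2\,d\nu^{(t,x)}-|\oS\nabla\phi|^2=\int|(S-\oS)\nabla\phi|^2\,d\nu^{(t,x)} .
\end{equation}
Since $\psi\ge\phi$, and $\nabla\phi=0$ where $\phi=0$, we get \eqref{eq:main} with an additional term $\eta M$. It remains to let $\eta\to0$.
\end{proof}

The first consequence does not involve $h$. For Brakke flows, it is the inequality behind the sphere barriers of \cite[Chapter 3]{brakke}.

\begin{cor}[Linear inequality]\label{cor:linear}
Under the assumptions of Theorem~\ref{thm:ineq},
\begin{equation}\label{eq:linear}
\big[\mu_t(\phi)\big]_{t_1}^{t_2}\le\iit\Big[\partial_t\phi-S:\nabla^2\phi+\frac{|S\nabla\phi|^2}{4\phi}\Big]d\lambda .
\end{equation}
\end{cor}

\begin{proof}
In \eqref{eq:main}, use $-\phi|h|^2-\oS\nabla\phi\cdot h\le|\oS\nabla\phi|^2/(4\phi)$, then \eqref{eq:variance}, and finally \eqref{eq:slice} with the vector field $\nabla\phi$.
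\end{proof}

The second consequence describes when the variance term disappears. Its last assertion concerns a point left open after \cite[Theorem 5.6]{blms}.

\begin{cor}[Vanishing of the variance]\label{cor:rect}
Let $\lambda$ be a limit flow.
\begin{enumerate}[label=(\roman*)]
\item For a.e.\ $t$, if $A$ is a Borel set of $\sigma$-finite $\cH^d$ measure, then the restriction of $V(t)$ to $A\times\G$ is rectifiable. In particular, $S=\oS$ holds $V(t)$-a.e.\ over $A$.
\item Assume that, for a.e.\ $t$, $\mu_t$ is concentrated on a set of $\sigma$-finite $\cH^d$ measure. Then $V(t)$ is rectifiable for a.e.\ $t$, and $\lambda$ is a spacetime Brakke flow. After a further extraction, $V_{\e_j}(t)\wto V(t)$ for a.e.\ $t$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $t$ satisfy \eqref{eq:slice}. By Allard's rectifiability theorem \cite[5.5]{allard}, the restriction of $V(t)$ to $\{\Theta^{*d}(\mu_t,\cdot)>0\}\times\G$ is rectifiable. On the other hand, a set of finite $\cH^d$ measure on which $\Theta^{*d}(\mu_t,\cdot)=0$ is $\mu_t$-negligible \cite[Theorem 3.2]{simon}.

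(ii) By (i), $V(t)$ is rectifiable and $\cV\equiv0$, so \eqref{eq:main} is \eqref{eq:stbf}. Let $f(x,S)$ be a compactly supported Lipschitz function of a point and a matrix. Let $\chi\in C_c(\R^n,[0,1])$ be equal to $1$ on the projection of $\spt f$. Given $\eta>0$, since $S=\oS$ a.e., there is a continuous matrix field $T(t,x)$ with $\int\|S-T\|\,d\lambda<\eta$. With $g=f(x,T(t,x))$,
\[
\int_0^1\big|V_{\e_j}(t)(f)-V(t)(f)\big|\,dt\le{\rm Lip}(f)\int\chi\,\|S-T\|\,d(\lambda_j+\lambda)+\int_0^1\big|\mu^j_t(g)-\mu_t(g)\big|\,dt .
\]
The upper limit of the right-hand side is at most $2\,{\rm Lip}(f)\,\eta$. Thus the left-hand side tends to $0$, and a diagonal argument over a countable dense set of functions $f$ concludes the proof.
\end{proof}

\section{A limit flow which is not a spacetime Brakke flow}\label{sec:example}

Throughout this section, $1\le d<n$. The initial varifold resembles a wheel. It consists of flat discs through the origin, held by a rim, and of a continuum of concentric spheres crossing these discs. Where discs and spheres overlap, the mean curvature is an average, smaller than that of the spheres. We add a dense countable family of spheres with positive weights. These move at full speed and, because the approximate flow preserves the order of the radii, they force all the other spheres to do the same.

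\subsection{The initial varifold}
Let $e(x)=x/|x|$, and let $\sigma_r$ be the uniform probability measure on $\partial B_r$. Using the invariant measures on the Grassmannians, let
\begin{itemize}
\item $\Sigma_r$ be the average of the $d$-spheres $\bv(L\cap\partial B_r,1)$ over $L\in G_{d+1,n}$,
\item $\Pi_r$ be the average of the $d$-discs $\bv(L\cap B_r,1)$ over $L\in\G$.
\end{itemize}
We normalize them, by constants depending only on $d$, so that
\[
\|\Sigma_r\|=r^d\sigma_r,\qquad \|\Pi_r\|=\int_0^rs^{d-1}\sigma_s\,ds .
\]
We have $Se=0$ for $\Sigma_r$-a.e.\ $(x,S)$, and $Se=e$ for $\Pi_r$-a.e.\ $(x,S)$. The divergence theorem on each sphere and on each disc gives
\begin{equation}\label{eq:fv}
\delta\Sigma_r=\frac dr\,e\,\|\Sigma_r\|,\qquad \delta\Pi_r=\frac1r\,e\,\|\Sigma_r\| .
\end{equation}
If $\Psi(x)=\xi(|x|)\,e(x)$ is a diffeomorphism of $\R^n$ with $\xi$ increasing, then
\begin{equation}\label{eq:push}
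\Psi_\#\Sigma_r=\Sigma_{\xi(r)},\qquad \Psi_\#\Pi_r=\Pi_{\xi(r)} .
\end{equation}

Set $a=n+3$, $b=a+1$ and $R=b+5$. Let $(q_k)_{k\ge1}$ enumerate the rational numbers of $[a,b]$, and define
\begin{equation}\label{eq:V0}
N=\cL^1\res[a,b]+\sum_{k\ge1}2^{-k}\delta_{q_k},\qquad V_0=\Pi_R+\Sigma_R+\int\Sigma_r\,dN(r).
\end{equation}
The varifold $V_0$ has compact support and finite mass. By \eqref{eq:fv}, $\delta V_0=-H\|V_0\|$ with $|H|\le1$.

\begin{theo}[Optimality]\label{thm:example}
Let $1\le d<n$ and let $V_0$ be given by \eqref{eq:V0}.
\begin{enumerate}[label=(\roman*)]
\item As $\e\to0$, for every $t\in[0,1]$,
\[
V_\e(t)\wto V(t):=\Pi_{R(t)}+\Sigma_{R(t)}+\int\Sigma_{\sqrt{r^2-2dt}}\;dN(r),\qquad R(t)=\sqrt{R^2-2(d+1)t}.
\]
In particular, $\lambda=dt\otimes V(t)$ is the only limit flow of $V_0$.
\item There is $\phi\in C_c^\infty(\R^n,\R_+)$ such that, for all $0\le t_1<t_2\le1$,
\[
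\big[\mu_t(\phi)\big]_{t_1}^{t_2}=\cB_{t_1}^{t_2}(\phi)+\tfrac14\,\cV_{t_1}^{t_2}(\phi)\qquad\text{and}\qquad \cV_{t_1}^{t_2}(\phi)>0 .
\]
\end{enumerate}
Hence $\lambda$ is not a spacetime Brakke flow, and the constant $1/4$ in \eqref{eq:main} is optimal.
\end{theo}

\subsection{Convergence of the approximate flows}

\begin{proof}[Proof of Theorem~\ref{thm:example} (i)]
Constants $C,c>0$ depend only on $n$.

\step1 We reduce the problem to the motion of the radii. Since $\Phi_\e$ is radial, the construction of $V_\e(t)$ commutes with $O(n)$. Thus $V_\e(t)$ is $O(n)$-invariant and $h_\e(\cdot,V_\e(t))$ is a radial field. By Lemma~\ref{lem:lagr}, $\Psi^\e_t(x)=\xi^\e_t(|x|)\,e(x)$ with $\xi^\e_t$ increasing. By \eqref{eq:push},
\begin{equation}\label{eq:Veps}
V_\e(t)=\Pi_{\xi^\e_t(R)}+\Sigma_{\xi^\e_t(R)}+\int\Sigma_{\xi^\e_t(r)}\,dN(r).
\end{equation}
As long as $\xi^\e_t(a)\ge n$, \eqref{eq:fv} shows that $|\delta V_\e(t)|\le\|V_\e(t)\|$ as measures, whence $|\tilde h_\e|\le1$ and $|h_\e|\le1$. As $a=n+3$, a continuity argument shows that these bounds hold on all of $[0,1]$, and that
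\begin{equation}\label{eq:apriori}
|\xi^\e_t(r)-r|\le1\qquad\text{for all }r\ge0,\ t\in[0,1].
\end{equation}
In particular, the spheres of the last term of \eqref{eq:Veps} have radii in $[a-1,b+1]$, while the rim has radius at least $b+4$.

\step2 We compute the velocity of the spheres with positive weight. Fix $q\in\{q_k:k\ge1\}\cup\{R\}$. If $q=q_k$, let $m=2^{-k}$ and $\gamma=d$. If $q=R$, let $m=1$ and $\gamma=d+1$. Set $\bk(z)=-\gamma z/|z|^2$. We claim that
\begin{equation}\label{eq:claim}
\sup\big\{|h_\e(x,V_\e(t))-\bk(x)|\ :\ t\in[0,1],\ |x|=\xi^\e_t(q)\big\}\xrightarrow[\e\to0]{}0 .
\end{equation}
Take $t$ and $x$ as in \eqref{eq:claim}. Write $\|V_\e(t)\|=\mu'+\mu''$, where $\mu''=\|\Pi_{\xi^\e_t(R)}\|$ and $\mu'$ is the mass of all the spheres, rim included. By \eqref{eq:fv} and \eqref{eq:apriori}, in the ball $B_2(x)$ we have
\[
\delta V_\e(t)=-\bk\,\mu',\qquad \mu''\le C\cL^n,\qquad |\bk|\le1,\qquad {\rm Lip}(\bk)\le C .
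\]
Fix $\ell\ge1$, and let $\e$ be so small that $(\ell+1)\e\le\sqrt\e\le1/2$. For $|y-x|\le\ell\e$,
\[
\varrho_\e(y)\big(\tilde h_\e(y)-\bk(x)\big)=\int\Phi_\e(y-z)\big(\bk(z)-\bk(x)\big)\,d\mu'(z)-\bk(x)\big(\Phi_\e*\mu''(y)+\e\big).
\]
The part of the integral over $\{|z-y|\le\sqrt\e\}$ is bounded by $C\sqrt\e\,\varrho_\e(y)$. The remaining part is bounded by $C\e^{-n}\exp(-1/(2\e))\le C$, and the last term is bounded by $C$. Moreover, $\mu'(B_\e(x))\ge c\,m\,\e^{n-1}$, because $\mu'\ge m\|\Sigma_{|x|}\|$. It follows that
\[
\varrho_\e(y)\ge c\,m\,\e^{-1}\exp\big(-(\ell+1)^2/2\big).
\]
Therefore
\[
|\tilde h_\e(y)-\bk(x)|\le C\sqrt\e+C\,m^{-1}\e\exp\big((\ell+1)^2/2\big)\qquad\text{for }|y-x|\le\ell\e .
\]
For all other $y$ we use $|\tilde h_\e(y)-\bk(x)|\le2$. Since $h_\e(x)-\bk(x)=\int\Phi_\e(x-y)\big(\tilde h_\e(y)-\bk(x)\big)dy$, the upper limit of the supremum in \eqref{eq:claim} is at most $C\int_{|z|>\ell}\exp(-|z|^2/2)\,dz$. Letting $\ell\to\infty$ proves the claim.

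\step3 We pass to the other spheres by monotonicity. By \eqref{eq:claim}, we have $\partial_t\xi^\e_t(q)=-\gamma/\xi^\e_t(q)+o(1)$ uniformly in $t$. Multiplying by $2\xi_t^\e(q)$ and integrating gives
\[
\xi^\e_t(R)\to R(t),\qquad \xi^\e_t(q_k)\to\sqrt{q_k^2-2dt}\quad\text{for every }k .
\]
The functions $\xi^\e_t$ are increasing, and the $q_k$ form a dense subset of $[a,b]$ containing $a$ and $b$. Hence $\xi^\e_t(r)\to\sqrt{r^2-2dt}$ for every $r\in[a,b]$. Since $\Sigma_r$ and $\Pi_r$ depend continuously on $r$, dominated convergence in \eqref{eq:Veps} concludes the proof.
\end{proof}

\subsection{Failure of the Brakke inequality}

\begin{proof}[Proof of Theorem~\ref{thm:example} (ii)]
We work in $B_{b+3}\setminus\{0\}$, which the rim does not meet. There $\mu_t=\mu'_t+\mu''$, where the mass $\mu''$ of the discs does not depend on $t$, and
\[
\mu'_t=\int\big\|\Sigma_{\sqrt{r^2-2dt}}\big\|\,dN(r)
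\]
is supported in $\{a-1\le|x|\le b+1\}$. Let $p=d\mu'_t/d\mu_t\in[0,1]$ and $\kappa(x)=d/|x|$. Under $\nu^{(t,x)}$, the vector $Se$ equals $0$ with probability $p$, and $e$ with probability $1-p$. Together with \eqref{eq:fv}, this gives
\begin{equation}\label{eq:moments}
h=-p\kappa\,e,\qquad \int S^\perp e\,d\nu^{(t,x)}=p\,e,\qquad \int|(S-\oS)e|^2\,d\nu^{(t,x)}=p(1-p).
\end{equation}
Choose a radial $\phi\in C^\infty_c(B_{b+3}\setminus\{0\},\R_+)$ with $\phi(x)=|x|^{-2d}$ near $\{a-1\le|x|\le b+1\}$. Wherever $p>0$, we have $\nabla\phi=-2\kappa\phi\,e$. By \eqref{eq:moments},
\[
\cB_{t_1}^{t_2}(\phi)=\iit\big(-p^2+2p^2\big)\kappa^2\phi\,d\mu_t\,dt,\qquad
\tfrac14\cV_{t_1}^{t_2}(\phi)=\iit p(1-p)\,\kappa^2\phi\,d\mu_t\,dt .
\]
On the other hand, let $s(t)=\sqrt{r^2-2dt}$ with $r\in[a,b]$. Then $\|\Sigma_s\|(\phi)=s^{-d}$, and its time derivative is $d^2s^{-d-2}=\|\Sigma_s\|(\kappa^2\phi)$. Thus
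\[
\big[\mu_t(\phi)\big]_{t_1}^{t_2}=\iit\kappa^2\phi\,d\mu'_t\,dt=\iit p\,\kappa^2\phi\,d\mu_t\,dt .
\]
Since $p=p^2+p(1-p)$, the asserted equality holds.

Finally, consider the annulus $\{a^2-2dt<|x|^2<b^2-2dt\}$. On it, both $\mu''$ and the absolutely continuous part of $\mu'_t$ have a positive density with respect to $\cL^n$. So $0<p<1$ there, $\cL^n$-a.e., and $\cV_{t_1}^{t_2}(\phi)>0$.
\end{proof}

\begin{remk}
For $d=n$ the Grassmannian is a point and $\cV\equiv0$. Consequently, the rectifiability assumption in \cite[Theorem 5.6 (iv)]{blms} can be dropped for all initial data if and only if $d=n$.
\end{remk}

\section{Rectifiability of the limit flow}\label{sec:rect}

In this section, $1\le d<n$ and $K=\spt\|V_0\|$. We first show that every limit flow lies in the level set flow of $K$. We then deduce conditions on $V_0$ under which Corollary~\ref{cor:rect} applies, and we identify the limit for mean convex hypersurfaces.

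\subsection{Inclusion in the level set flow}
We recall the definition of Ambrosio \& Soner \cite[Section 2]{as96}. For $p\ne0$ and a symmetric matrix $A$, let
\[
F(p,A)=\min\{S:A\ ;\ S\in\G,\ Sp=0\},
\]
which is the sum of the $d$ smallest eigenvalues of $A$ on $p^\perp$. The problem
\begin{equation}\label{eq:levelset}
\partial_tu=F(\nabla u,\nabla^2u),\qquad u(0,\cdot)=\min\{1,\dist(\cdot,K)\},
\end{equation}
has a unique bounded, uniformly continuous viscosity solution $u\ge0$. By the comparison theorem of \cite{as96}, every bounded lower semicontinuous supersolution $w$ with $w(0,\cdot)\ge u(0,\cdot)$ satisfies $w\ge u$. The \emph{level set flow} of $K$ is $\Gamma_t=\{u(t,\cdot)=0\}$. For $d=n-1$, it is the flow of \cite{cgg,es1}.

\begin{prop}[Inclusion]\label{prop:inclusion}
Every limit flow of $V_0$ satisfies $\spt\mu_t\subset\Gamma_t$ for all $t\in[0,1]$.
\end{prop}

\begin{proof}
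Let $Z\subset[0,\infty)\times\R^n$ be the closure of $\{(t,x):t\in[0,1],\ x\in\spt\mu_t\}$. For a smooth function $\zeta$ and $\phi=\max\{\zeta,0\}^4$, the integrand of \eqref{eq:linear} vanishes where $\zeta\le0$. Where $\zeta>0$, it equals
\begin{equation}\label{eq:zeta}
4\zeta^3\Big(\partial_t\zeta-S:\nabla^2\zeta-\frac2\zeta\,|S\nabla\zeta|^2\Big).
\end{equation}

\step1 Let $B_r(x_0)\cap K=\emptyset$ and $\zeta=r^2-|x-x_0|^2-2dt$. Then \eqref{eq:zeta} is nonpositive and $\mu_0(\phi)=0$, so $Z\cap\{\zeta>0\}=\emptyset$. It follows that $Z$ is compact and that its slice at time $0$ is contained in $K$.

\step2 Let $(t_0,x_0)\in Z$ with $t_0>0$. Let $\psi$ be smooth, with $\psi\le\psi(t_0,x_0)=0$ on $Z$ near $(t_0,x_0)$. We show that, for some $S\in\G$,
\begin{equation}\label{eq:touch}
S\nabla\psi=0\qquad\text{and}\qquad\partial_t\psi\ge S:\nabla^2\psi\qquad\text{at }(t_0,x_0).
\end{equation}
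Suppose not. By compactness of $\G$, there is $\Lambda>0$ such that
\begin{equation}\label{eq:strict}
\partial_t\psi-S:\nabla^2\psi-\Lambda|S\nabla\psi|^2<0\qquad\text{for all }S\in\G
\end{equation}
at $(t_0,x_0)$. Let $\zeta=\psi-|x-x_0|^4-(t-t_0)^2+\eta$. Choose $r\in(0,t_0)$, independent of $\eta$, such that $\zeta$ satisfies \eqref{eq:strict} in $Q=[t_0-r,t_0+r]\times\overline B_r(x_0)$ and $\psi\le0$ on $Z\cap Q$. Then take $0<\eta<\min\{r^2,r^4,2/\Lambda\}$.

We have $\zeta<0$ on $Z\cap\partial Q$ and $\zeta\le\eta$ on $Z\cap Q$. So \eqref{eq:zeta} is nonpositive on $Z\cap Q\cap\{\zeta>0\}$. Multiply $\phi$ by a cut-off in $C_c^\infty(B_r(x_0))$, equal to $1$ near the spatial projection of $Z\cap Q\cap\{\zeta\ge0\}$. This does not change $\phi$ near $Z\cap Q$. By \eqref{eq:linear},
\[
\mu_t(\phi(t,\cdot))\le\mu_{t_0-r}(\phi(t_0-r,\cdot))=0\qquad\text{for }t_0-r\le t\le\min\{1,t_0+r\}.
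\]
As $\phi(t_0,x_0)>0$, this contradicts $(t_0,x_0)\in Z$.

\step3 Let $w=1-\mathbf 1_Z$, which is lower semicontinuous. Suppose that $w-\psi$ has a local minimum at a point of $Z$ with $t_0>0$, and let $S$ be as in \eqref{eq:touch}. If $\nabla\psi\ne0$, then $\partial_t\psi\ge F(\nabla\psi,\nabla^2\psi)$. If $\nabla\psi=0$, then $\partial_t\psi\ge F(p,\nabla^2\psi)$ for all nonzero $p\perp S$, so $\partial_t\psi\ge F_*(0,\nabla^2\psi)$, where $F_*$ is the lower semicontinuous envelope of $F$. Outside $Z$, $w$ is locally constant. Hence $w$ is a supersolution of \eqref{eq:levelset}. By Step 1, $w(0,\cdot)\ge u(0,\cdot)$. Therefore $w\ge u$, and $u=0$ on $Z$.
\end{proof}

\subsection{Nonfattening hypersurfaces and networks}
We use the following estimate of Evans \& Spruck \cite{es3}. If $d=n-1$ and the compact set $K$ is a Lipschitz image of a bounded subset of $\R^{n-1}$, then
\begin{equation}\label{eq:es}
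\cH^{n-1}(\partial\Gamma_t)<\infty\qquad\text{for all }t>0 .
\end{equation}
This applies in particular to smooth compact hypersurfaces.

\begin{theo}[Rectifiability]\label{thm:rect}
Assume that one of the following conditions holds:
\begin{enumerate}[label=(\roman*)]
\item $\Gamma_t$ has $\sigma$-finite $\cH^d$ measure for a.e.\ $t\in[0,1]$;
\item $d=n-1$, $K$ is a Lipschitz image of a bounded subset of $\R^{n-1}$, and $\Gamma_t$ has empty interior for a.e.\ $t\in[0,1]$;
\item $d=1$, $V_0=\bv(K,\theta)$ with $\inf\theta>0$, and $K$ has finitely many connected components.
\end{enumerate}
Then every limit flow $\lambda=dt\otimes V(t)$ of $V_0$ is a spacetime Brakke flow, and $V(t)$ is rectifiable for a.e.\ $t$.
\end{theo}

\begin{proof}
By Corollary~\ref{cor:rect}, it suffices to show that $\spt\mu_t$ has $\sigma$-finite $\cH^d$ measure for a.e.\ $t$. In case (i), this is Proposition~\ref{prop:inclusion}. In case (ii), $\Gamma_t=\partial\Gamma_t$ for a.e.\ $t$, so (i) holds by \eqref{eq:es}.

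In case (iii), fix $t$ and let $K_1,\dots,K_m$ be the components of $K$. By Lemma~\ref{lem:lagr},
\[
V_{\e_j}(t)=\bv\big(\Psi^{\e_j}_t(K),\ \theta\circ(\Psi^{\e_j}_t)^{-1}\big).
\]
By \eqref{eq:dissip}, the continua $\Psi^{\e_j}_t(K_i)$ have length, hence diameter, at most $M/\inf\theta$. Along a subsequence depending on $t$, each of them either leaves every compact set or converges in the Hausdorff distance. By Go\l\k{a}b's theorem \cite[Theorem 3.18]{falconer}, the limits have finite length. Since $\mu^j_t\wto\mu_t$, their union contains $\spt\mu_t$.
\end{proof}

\begin{remk}[Generic hypersurfaces]
Let $\cM$ be a smooth closed embedded hypersurface. Its parallel hypersurfaces $\cM^s$, for small $|s|$, are pairwise disjoint, and so are the spacetime tracks of their level set flows \cite{es1}. All but countably many of these tracks are therefore Lebesgue negligible. So condition (ii) holds for $\bv(\cM^s,1)$, for all but countably many small $s$.

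When $\cM$ itself fattens, \eqref{eq:es} and Corollary~\ref{cor:rect}~(i) still show that $V(t)$ is rectifiable outside the interior of $\Gamma_t$ for a.e.\ $t$. Only this interior can contribute to the variance term.
\end{remk}

\subsection{Mean convex hypersurfaces}
Let $d=n-1$, and let $E$ be a bounded open set whose boundary $\cM$ is smooth with positive mean curvature. We need the following facts on the level set flow of $\cM$.
\begin{enumerate}[label=(\alph*)]
\item We have $\Gamma_t=\{\tau=t\}$, where $\tau\in C(\overline E)$ vanishes on $\cM$, is positive in $E$, and solves $|\nabla\tau|\mdiv(\nabla\tau/|\nabla\tau|)=-1$ in the viscosity sense \cite{es1}. In particular, $\tau$ has no local minimum in $E$. We set $E_t=\{\tau\ge t\}$.
\item For every $t$, $\cL^n(\Gamma_t)=0$. For a.e.\ $t$, $\Gamma_t$ coincides with the reduced boundary $\partial^*E_t$ up to an $\cH^d$-null set \cite[Section 2]{ms}.
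\item Outside a closed $\cH^d$-null set, $\Gamma_t$ is a smooth hypersurface \cite{white}. We denote its mean curvature by $H$.
\item By the theorem of Metzger \& Schulze \cite[Theorem 1.1]{ms}, for all $t$,
\[
\cH^d(\partial^*E_t)+\int_0^t\!\!\int_{\partial^*E_s}|H|^2\,d\cH^d\,ds=\cH^d(\cM).
\]
\end{enumerate}

\begin{theo}[Convergence through singularities]\label{thm:meanconvex}
Let $V_0=\bv(\cM,1)$ with $\cM$ as above. As $\e\to0$, without extraction,
\[
dt\otimes V_\e(t)\wto dt\otimes\bv(\partial^*E_t,1)\qquad\text{and}\qquad\|V_\e(t)\|\wto\cH^d\res\partial^*E_t\quad\text{for all }t\in[0,1].
\]
\end{theo}

\begin{proof}
It is enough to identify an arbitrary limit flow. By (b), (d), Proposition~\ref{prop:inclusion} and Corollary~\ref{cor:rect}, for a.e.\ $t$ the varifold $V(t)$ is rectifiable and carried by $\Gamma_t$. It thus suffices to prove that $\mu_t=\cH^d\res\partial^*E_t$ for all $t$.

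\step1 We prove that $\mu_t\ge\cH^d\res\partial^*E_t$. Let $\chi_j(t)$ be the characteristic function of $\Psi^{\e_j}_t(E)$. By Lemma~\ref{lem:lagr}, its perimeter measure is $\mu_t^j$. By \eqref{eq:dissip},
\[
\|\chi_j(t_2)-\chi_j(t_1)\|_{L^1}\le\iit|h_j|\,d\lambda_j\le M\sqrt{t_2-t_1}.
\]
After extraction, $\chi_j(t)\to\chi(t)$ in $L^1_{loc}$ for every $t$. The limit is a characteristic function, it is continuous in $t$ with values in $L^1_{loc}$, and $|D\chi(t)|\le\mu_t$. By Proposition~\ref{prop:inclusion}, $\chi$ has a locally constant representative on the complement, in $[0,1]\times\R^n$, of the track $\Gamma=\{(t,x):x\in\Gamma_t\}$.

If $\tau(x)>t$, the segment $[0,t]\times\{x\}$ misses $\Gamma$, so $\chi(t,x)=\chi(0,x)=1$. In the same way, $\chi(t,x)=0$ if $x\notin\overline E$. Since $\tau$ has no local minimum in $E$, every connected component of $\R^n\setminus E_t$ meets $\R^n\setminus\overline E$. Hence $\chi(t)=0$ outside $E_t$. By (b), $\chi(t)=\mathbf 1_{E_t}$ a.e., and the claim follows.

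\step2 We prove that $\mu_t(\R^n)\le\cH^d(\partial^*E_t)$. Let $s$ be a time at which \eqref{eq:slice} holds and $V(s)$ is rectifiable. Near a smooth point of $\Gamma_s$, let $\mathbf n$ be a unit normal field, extended to a neighbourhood. For $f\in C_c^1$ supported there, $\mdiv_{\Gamma_s}(f\mathbf n)=-f\,H\cdot\mathbf n$. So \eqref{eq:slice} gives $h\cdot\mathbf n=H\cdot\mathbf n$, and in particular $|h|\ge|H|$, $\mu_s$-a.e.\ on the smooth part of $\Gamma_s$.

Now apply \eqref{eq:main} with $\phi=1$ near $\overline E$, and use Step 1, (c) and (d):
\[
\mu_t(\R^n)\le\cH^d(\cM)-\int_0^t\!\!\int|h|^2\,d\mu_s\,ds\le\cH^d(\cM)-\int_0^t\!\!\int_{\partial^*E_s}|H|^2\,d\cH^d\,ds=\cH^d(\partial^*E_t).
\]
Together with Step 1, this gives $\mu_t=\cH^d\res\partial^*E_t$ and concludes the proof.
\end{proof}

\end{document}
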